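\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Second Moment Proof of the Fractional Brownian\\
Motion Limit in Turbulent Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We give a short proof of the theorem of Fannjiang
and Komorowski that a tracer in a slowly decorrelating Gaussian flow
converges to a fractional Brownian motion. It consists of one inequality
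for ordinary differential equations and one covariance computation.

\medskip
\noindent{\bf Abbreviated title} A second moment proof.

\section{Introduction}

A tracer carried by a weak random velocity field $\ep\bV(t,x)$, $x\in\R^d$,
and observed on the time scale $\ep^{-2\delta}$ obeys
\begin{equation}\label{ode}
\frac{dx_\ep(t)}{dt}=\ep^{1-2\delta}\,
\bV\Big(\frac{t}{\ep^{2\delta}},x_\ep(t)\Big),\qquad x_\ep(0)=0.
\end{equation}
If $\bV$ is centered, incompressible and mixes rapidly in time, the right
choice is $\delta=1$. The limit is then a Brownian motion whose covariance
is the Taylor--Kubo integral $\int_\R\bE[\bV(t,0)\otimes\bV(0,0)]\,dt$ (see
\cite{Kh}, \cite{KP}). Fannjiang and Komorowski \cite{FK} treated a family
of fields for which this integral diverges, and obtained a fractional
Brownian motion on a shorter time scale (see \cite{FK2}, \cite{KNR},
\cite{KT} for later developments). The purpose of this paper is to prove
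their theorem by elementary means.

The assumptions are those of \cite{FK}.
\begin{itemize}
\item[H 1)] $\bV$ is a centered, $\R^d$-valued Gaussian field on
$\R\times\R^d$ whose law is invariant under shifts of time and space.
\item[H 2)] With $\Pi(k):=\mathbf{I}-k\otimes k/|k|^2$ and a continuous,
compactly supported function $a:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{cov}
\begin{gathered}
\bE[\bV(t,x)\otimes\bV(0,0)]
=\int_{\R^d}\cos(k\cdot x)\,e^{-|k|^{2\beta}|t|}\,\hat\bR(k)\,dk,\\
\hat\bR(k):=\frac{a(|k|)}{|k|^{2\alpha+d-2}}\,\Pi(k).
\end{gathered}
\end{equation}
\item[H 3)] $\alpha<1$ and $\alpha+\beta>1$. In particular $\beta>0$.
\end{itemize}
The spectrum has bounded support, so as usual we work with the version of
$\bV$ that is jointly continuous together with all its $x$-derivatives.
Its supremum over a unit cube of $\R\times\R^d$ has all moments, by
Fernique's theorem. Stationarity and the Borel--Cantelli lemma then show
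that $\bV$ grows at most linearly in $x$ on bounded time intervals. Thus
(\ref{ode}) has a unique global solution almost surely.

\begin{theorem}[\cite{FK}]\label{main}
Assume H 1)--H 3) and put
\[
\delta:=\frac{\beta}{\alpha+2\beta-1},\qquad
H:=\frac1{2\delta}=\frac12+\frac{\alpha+\beta-1}{2\beta}\in\Big(\frac12,1\Big).
\]
As $\ep\downarrow0$, the solution of (\ref{ode}) converges in law in
$C([0,\infty);\R^d)$ to the fractional Brownian motion $\bB_H$, that is, to
the centered Gaussian process with
\begin{equation}\label{fbm}
\bE[\bB_H(t)\otimes\bB_H(s)]=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big)\bD,
\end{equation}
where
\begin{equation}\label{D}
\bD:=2a(0)\int_{\R^d}
\frac{e^{-|k|^{2\beta}}-1+|k|^{2\beta}}{|k|^{2\alpha+4\beta+d-2}}\,\Pi(k)\,dk.
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.} The formula for $\bD$ in the arXiv version of
\cite{FK} lacks the factor $2$ in (\ref{D}). This is a misprint: the factor
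is present in the expansion of the second moment given there.

\medskip
\noindent{\bf Remark 2.} It is remarked in \cite{FK} that molecular
diffusion does not change the limit. We verify this at the end of
Section~\ref{sec4}.

\medskip
Following \cite{FK}, we compare $x_\ep$ with the \emph{frozen path} $y_\ep$.
For a time interval $J$ set
\begin{equation}\label{A}
\bA^\ep_J(x):=\ep^{1-2\delta}\int_J\bV\Big(\frac{s}{\ep^{2\delta}},x\Big)ds,
\qquad y_\ep(t):=\bA^\ep_{[0,t]}(0).
\end{equation}
In \cite{FK} the comparison is made moment by moment. The velocity along the
trajectory is expanded to high order, and the terms are estimated by Feynman
diagrams, with the help of the Markov property of $\bV$ and the stationarity
of the Lagrangian velocity. Komorowski and Talarczyk \cite{KT} use the same
scheme for fields in the second Wiener chaos. Here the comparison is made
path by path, and the law of the velocity along the trajectory never enters.
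We need only two facts: $\bA^\ep_J$ has size $|J|^H$ in mean square, with
$H>1/2$, and its spatial derivatives satisfy the same bound and tend to zero
with $\ep$. Apart from basic facts on weak convergence, the argument quotes
only Sobolev's inequality and Kolmogorov's tightness criterion.

The pathwise tool is not new in kind. Proposition~\ref{prop} is a variant of
Young's estimate \cite{Y}, proved by the bisection argument behind the sewing
lemma \cite{Gu}, \cite{FP}. Controlling an equation through its
time-integrated field is the idea of nonlinear Young integration, due to
Catellier and Gubinelli \cite{CG} (see also \cite{Ga}), and square sums of
increments belong to the Besov form of Young's theory (see \cite{FS}).
Marty \cite{M} and Gehringer and Li \cite{GL} used Young and rough path
continuity to obtain fractional limits for equations driven by finitely many
long-range correlated processes. Bailleul and Catellier \cite{BC} applied
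rough flows to turbulent transport in the diffusive regime. Our contribution
is the observation, which we have not seen elsewhere, that an estimate of
this type reduces Theorem~\ref{main} to second moments in the whole range
H 3).

\section{Dyadic increments}\label{sec2}

This section is deterministic. Fix $T>0$ and let $\cP_n$, $n\ge0$, be the
partition of $[0,T]$ into $2^n$ intervals of equal length. For a continuous
$f:[0,T]\to\R^d$ with $f(0)=0$, write $\Delta_Jf$ for its increment over an
interval $J$ and define
\[
q_n(f):=\Big(\sum_{J\in\cP_n}|\Delta_Jf|^2\Big)^{1/2},\qquad
\|f\|:=\sum_{n\ge0}q_n(f).
\]
If $f$ is Lipschitz, then $q_n(f)=O(2^{-n/2})$ and $\|f\|<\infty$. If $t/T$
is a dyadic rational, its binary expansion splits $[0,t]$ into dyadic
intervals, at most one from each $\cP_n$. By continuity it follows that
\begin{equation}\label{sup}
\sup_{[0,T]}|f|\le\|f\|.
\end{equation}

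Let $b:[0,T]\times\R^d\to\R^d$ be continuous together with $\nabla_xb$, and
put
\[
\bA_J(x):=\int_Jb(s,x)\,ds,\qquad y(t):=\bA_{[0,t]}(0).
\]
Given $\rho>0$, let $\Lip_\rho$ denote the Lipschitz constant on the ball
$K_\rho:=\{|x|\le\rho\}$, and put
\begin{equation}\label{eta}
L_n:=\Big(\sum_{J\in\cP_n}\Lip_\rho(\bA_J)^2\Big)^{1/2},\qquad
\eta:=\sum_{n\ge0}(n+1)L_n.
\end{equation}

\begin{proposition}\label{prop}
If $\eta\le1/2$ and $\|y\|\le\rho/2$, then the solution of $\dot x=b(t,x)$,
$x(0)=0$, exists on $[0,T]$ and satisfies $\sup_{[0,T]}|x-y|\le\eta\rho$.
\end{proposition}

\noindent{\bf Proof.} Replace $b(t,x)$ by $b(t,\pi x)$, where $\pi$ is the
nearest point projection onto $K_\rho$. This does not change $y$. As $\pi$ is
$1$-Lipschitz, $\bA_J$ now has Lipschitz constant $\Lip_\rho(\bA_J)$ on all
of $\R^d$. The new field is bounded and Lipschitz in $x$, so the new equation
has a Lipschitz solution $x$ on $[0,T]$. We shall see that $x$ stays in
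$K_\rho$, so that it is also the solution of the original equation.

For $J=[s,t]$ consider the error made by freezing the position at time $s$:
\[
r_J:=\int_J\big[b(u,x(u))-b(u,x(s))\big]du,\qquad
S_n:=\sum_{J\in\cP_n}|r_J|.
\]
Since $x$ is uniformly continuous, $S_n\to0$. If $J'=[s,c]$ and $J''=[c,t]$
are the two halves of $J$, then
\[
r_J=r_{J'}+r_{J''}+\big[\bA_{J''}(x(c))-\bA_{J''}(x(s))\big],
\]
and the bracket has length at most $\Lip_\rho(\bA_{J''})\,|\Delta_{J'}x|$.
Summing over $J\in\cP_n$ and using the Cauchy--Schwarz inequality, we get
$S_n\le S_{n+1}+L_{n+1}q_{n+1}(x)$. Hence $S_n\le\sum_{m>n}L_mq_m(x)$. Now
\[
\Delta_J(x-y)=\big[\bA_J(x(s))-\bA_J(0)\big]+r_J,
\]
and an $\ell^2$ norm is at most the corresponding $\ell^1$ norm. Therefore
\begin{equation}\label{key}
q_n(x-y)\le L_n\sup_{[0,T]}|x|+\sum_{m>n}L_mq_m(x).
\end{equation}
By (\ref{sup}) the right side is at most $\|x\|\sum_{m\ge n}L_m$. Summation
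over $n$ gives
\[
\|x-y\|\le\eta\|x\|.
\]
Thus $\|x\|\le\|y\|+\frac12\|x\|$, and since $\|x\|$ is finite,
$\|x\|\le2\|y\|\le\rho$. By (\ref{sup}) again, $x$ stays in $K_\rho$ and
$\sup|x-y|\le\eta\rho$. \eop

\section{Proof of tightness for the frozen path}\label{sec3}

All our estimates on the field come from the next lemma. For a multiindex
$\mu=(\mu_1,\dots,\mu_d)$, $\partial^\mu$ is the corresponding
$x$-derivative and $k^{2\mu}:=\prod_jk_j^{2\mu_j}$.

\begin{lemma}\label{lem1}
For each $\mu$ there is a bounded matrix-valued function $\bD_\mu$ on
$(0,\infty)$ such that, for all $\ep>0$, $x\in\R^d$ and intervals $J$ of
length $h>0$,
\begin{equation}\label{second}
\bE\big[\partial^\mu\bA^\ep_J(x)\otimes\partial^\mu\bA^\ep_J(x)\big]
=h^{2H}\bD_\mu(\ell),\qquad \ell:=(\ep^{2\delta}/h)^{1/(2\beta)}.
\end{equation}
As $\ell\downarrow0$ we have $\bD_0(\ell)\to\bD$, and $\bD_\mu(\ell)\to0$ for
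$\mu\ne0$.
\end{lemma}

\noindent{\bf Proof.} By (\ref{A}), $\bA^\ep_J(x)$ is the integral of
$\ep\bV(\cdot,x)$ over a time interval of length
$\tau:=h\ep^{-2\delta}=\ell^{-2\beta}$. By (\ref{cov}), the left side of
(\ref{second}) therefore equals
\[
\ep^2\tau^2\int_{\R^d}k^{2\mu}g(\tau|k|^{2\beta})\,\hat\bR(k)\,dk,
\]
where
\[
g(z):=\int_0^1\!\!\int_0^1e^{-z|u-v|}\,du\,dv
=\frac{2(e^{-z}-1+z)}{z^2}\le\min\Big(1,\frac2z\Big).
\]
Substitute $k=\ell p$. The factor in front becomes
$\ep^2\tau^2\ell^{2-2\alpha}=\ep^2\tau^{2H}=h^{2H}$, because
$2H=2-(1-\alpha)/\beta$ and $2\delta H=1$. This is (\ref{second}) with
\[
\bD_\mu(\ell):=\int_{\R^d}(\ell p)^{2\mu}a(\ell|p|)\,\Pi(p)\,
\frac{g(|p|^{2\beta})}{|p|^{2\alpha+d-2}}\,dp.
\]
The last fraction is integrable near the origin since $\alpha<1$, and at
infinity since $\alpha+\beta>1$. The function $k\mapsto k^{2\mu}a(|k|)$ is
bounded and continuous. At $k=0$ it equals $a(0)$ if $\mu=0$ and vanishes
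otherwise. So $\bD_\mu$ is bounded, and its limit follows by dominated
convergence. \eop

The case $\mu=0$ gives
\begin{equation}\label{kol}
\bE|y_\ep(t)-y_\ep(s)|^2\le C|t-s|^{2H}
\end{equation}
with $C$ independent of $\ep,s,t$. By Kolmogorov's criterion
(\cite{B}, Theorem 12.3), continuous processes that start at $0$ and satisfy
such a bound with an exponent $2H>1$ form a tight family in $C([0,T];\R^d)$.
The same bound yields $\bE\,q_n(y_\ep)^2\le CT^{2H}2^{-n(2H-1)}$, and so
\begin{equation}\label{M}
M:=\sup_{\ep>0}\bE\|y_\ep\|<\infty.
\end{equation}

\section{Proof of weak convergence}\label{sec4}

It is enough to prove convergence in $C([0,T];\R^d)$ for each $T$. The
process $y_\ep$ is centered and Gaussian, and by (\ref{cov}) the matrix
$\bE[y_\ep(t)\otimes y_\ep(s)]$ is symmetric. Hence
\[
2\,\bE[y_\ep(t)\otimes y_\ep(s)]
=\bE\big[y_\ep(t)^{\otimes2}+y_\ep(s)^{\otimes2}
-(y_\ep(t)-y_\ep(s))^{\otimes2}\big],
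\]
and Lemma~\ref{lem1} shows that the covariance of $y_\ep$ tends to
(\ref{fbm}). Together with tightness, this proves that $y_\ep$ converges in
law to $\bB_H$. Theorem~\ref{main} is thus reduced to the following lemma.

\begin{lemma}\label{lem2}
As $\ep\downarrow0$, $\sup_{[0,T]}|x_\ep-y_\ep|\to0$ in probability.
\end{lemma}

\noindent{\bf Proof.} Fix $\rho>0$, and let $L^\ep_n$ and $\eta_\ep$ be the
quantities (\ref{eta}) for the field
$b(t,x)=\ep^{1-2\delta}\bV(t/\ep^{2\delta},x)$. The Sobolev embedding
$W^{d,2}(K_\rho)\subset C(K_\rho)$, applied to the gradient of a smooth
function $F$, gives
\[
\Lip_\rho(F)^2\le C_\rho\sum_{1\le|\mu|\le d+1}
\int_{K_\rho}|\partial^\mu F(x)|^2\,dx.
\]
Take $F=\bA^\ep_J$, sum over $J\in\cP_n$ and use Lemma~\ref{lem1}. With
$\ell_n:=(2^n\ep^{2\delta}/T)^{1/(2\beta)}$ we obtain
\[
\bE L^\ep_n\le\big(\bE(L^\ep_n)^2\big)^{1/2}
\le C_{\rho,T}\,2^{-n(H-1/2)}
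\Big(\sum_{1\le|\mu|\le d+1}\tr\bD_\mu(\ell_n)\Big)^{1/2}.
\]
The last factor is bounded uniformly in $n$ and $\ep$, and for each $n$ it
tends to $0$ with $\ep$. Since $\sum_n(n+1)2^{-n(H-1/2)}<\infty$, dominated
convergence gives $\bE\eta_\ep\to0$.

By Proposition~\ref{prop}, for every $\theta>0$,
\[
P\Big(\sup_{[0,T]}|x_\ep-y_\ep|>\theta\Big)
\le P\Big(\|y_\ep\|>\frac\rho2\Big)
+P\Big(\eta_\ep>\min\Big(\frac12,\frac\theta\rho\Big)\Big).
\]
The first term on the right is at most $2M/\rho$ by (\ref{M}), and the second
tends to $0$. Let $\ep\downarrow0$ and then $\rho\to\infty$. This proves the
lemma, and with it Theorem~\ref{main}. \eop

\noindent\emph{Molecular diffusion.} Let $\bB$ be a standard Brownian motion
and $\kappa\ge0$. If $dx=\bV(t,\ep x)\,dt+\sqrt{2\kappa}\,d\bB$ and $x(0)=0$,
then $x_\ep(t)=\ep x(t/\ep^{2\delta})$ solves the integral form of
(\ref{ode}) with the extra term
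$w_\ep(t):=\sqrt{2\kappa}\,\ep\bB(t/\ep^{2\delta})$. Consider the weaker norm
\[
[f]:=\max\Big(\sup_{[0,T]}|f|,\ \sup_nq_n(f)\Big)\le\|f\|.
\]
L\'evy's theorem on quadratic variation states that $q_n(\bB)^2\to dT$ almost
surely, so $[\bB]<\infty$. Since $w_\ep$ has the law of
$\sqrt{2\kappa}\,\ep^{1-\delta}\bB$ and $\delta<1$, we have $[w_\ep]\to0$ in
probability.

Now add a continuous path $w$, with $w(0)=0$ and $[w]<\infty$, to the integral
equation in Proposition~\ref{prop}. The derivation of (\ref{key}) is
unchanged, with $y+w$ in place of $y$, and summation over $n$ gives
$[x-y-w]\le\eta[x]$. Here $[x]<\infty$ because $x-w$ is Lipschitz. As before,
$\eta\le1/2$ and $[y+w]\le\rho/2$ imply $\sup|x-y-w|\le\eta\rho$. The proof of
Lemma~\ref{lem2} then shows that $x_\ep-y_\ep-w_\ep\to0$ uniformly on $[0,T]$
in probability, and $x_\ep$ again converges in law to $\bB_H$.

\end{document}
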